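\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.25in,top=.9in,right=1.25in,bottom=.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Dihedral maximal subfields]
{Dihedral maximal subfields of division algebras with involution over function fields of $p$-adic curves}
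\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_0$ be the function field of a curve over a $p$-adic field and $D$ a central division algebra over a quadratic extension $F$ of $F_0$, with an $F/F_0$-involution. Suppose that the degree of $D$ is a prime other than $p$. We prove that $D$ has a maximal subfield which is a dihedral extension of $F_0$. This is the unitary analogue of Saltman's cyclicity theorem, and it holds for curves over higher local fields as well. For $p$-adic curves we obtain the same conclusion in every odd degree $n$ coprime to $p$, provided that $F$ contains the $n^{\rm th}$ roots of unity.
\end{abstract}

\maketitle

Let $F$ be a global field. By the theorem of Albert, Brauer, Hasse and Noether, every central division algebra over $F$ is cyclic. Over an arbitrary field, division algebras of degree $3$ are cyclic by a theorem of Wedderburn, and Albert's problem asks whether the same is true in every prime degree.

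There is a counterpart for algebras with involution. Let $F/F_0$ be a separable quadratic field extension and $D$ a central division algebra over $F$ of degree $n$. We call $D$ {\it dihedral} over $F_0$ if it has a maximal subfield $L$ such that $L/F$ is cyclic and $L/F_0$ is Galois with group the dihedral group of order $2n$. An {\it $F/F_0$-involution} on $D$ is an involution inducing the nontrivial automorphism of $F/F_0$.

\medskip
\noindent{\bf Question.} {\it Suppose that $D$ has prime degree and admits an $F/F_0$-involution. Is $D$ dihedral over $F_0$?}
\medskip

With $F_0\times F_0$ in place of $F$ this becomes Albert's problem. The answer is positive over all fields in degrees $2$ and $3$, by results which go back to Albert (\cite[Proposition 2.22 and \S 19]{KMRT}). Haile, Knus, Rost and Tignol (\cite{HKRT}) studied dihedral subfields in arbitrary odd degree.

Suppose now that $F_0$ is the function field of a $p$-adic curve. Saltman (\cite{S2}) solved Albert's problem over such fields in every prime degree $\ell\neq p$; see also Brussel and Tengan (\cite{BT}). These results provide a cyclic maximal subfield of $D$, but do not control its behaviour over $F_0$. Parimala and Suresh (\cite[\S\S 6, 9]{PS}) used dihedral extensions of local fields to describe algebras with unitary involution over $2$-local fields and over two dimensional complete fields. Their description gives dihedral maximal subfields over these completions. We know of no published answer over $F_0$ itself in prime degree greater than $3$.

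In this paper we answer the Question for these fields in every prime degree other than $p$. The base field may be any higher local field. A {\it $0$-local field} is a finite field, and an {\it $m$-local field} is a complete discretely valued field whose residue field is $(m-1)$-local. The characteristic of the last residue field is denoted by $p$.

\begin{theorem}(cf. \ref{main-prime})
Let $K$ be an $m$-local field, $F_0$ the function field of a curve over $K$ and $F/F_0$ a separable quadratic extension. Let $D$ be a central division algebra over $F$ of prime degree $\ell\ne p$ with an $F/F_0$-involution. Then $D$ is dihedral over $F_0$.
\end{theorem}

There is no hypothesis on roots of unity, and $p=2$ is allowed. In composite degree there are noncrossed products over function fields of $p$-adic curves (\cite{BMT}), so some hypothesis is to be expected.

\begin{theorem}(cf. \ref{main-odd})
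Let $K$ be a nonarchimedean local field, $F_0$ the function field of a curve over $K$ and $F/F_0$ a separable quadratic extension. Let $n$ be odd and coprime to $p$, and suppose that $F$ contains a primitive $n^{\rm th}$ root of unity. Then every central division algebra over $F$ of degree $n$ with an $F/F_0$-involution is dihedral over $F_0$.
\end{theorem}

This fails without the roots of unity, and also when $K$ is $2$-local (\ref{ex1}, \ref{ex2}). For classes of prime period and arbitrary index we obtain the following.

\begin{cor}(cf. \ref{generation})
Let $K$ be an $m$-local field, $F/F_0$ as above and $\ell\neq p$ an odd prime. Then the $\ell$-torsion of the kernel of $\cores:\Br(F)\to \Br(F_0)$ is generated by algebras of degree $\ell$ which are dihedral over $F_0$.
\end{cor}

Our method does not apply in degree $p$, and it does not decide the Question over general fields.

The proofs are organized as follows. After adjoining roots of unity, the problem is to write $D$ as a symbol $(f,g)$ with $f$ invariant under a finite group. This reduction is made in \S\ref{prelim}. We construct $f$ by the patching method of Harbater, Hartmann and Krashen (\cite{HHK1}, \cite{HHK2}). In \S\ref{higher} we describe symbols over higher local fields and split one particular symbol by quotients of Fermat curves. In \S\ref{dvr} we find an invariant $f$ along each component of the special fibre of a model. The main step is in \S\ref{twodim}: any two such choices can be joined, invariantly, across a point where two components meet. In \S\ref{lgp} we deduce a local global principle; classes modulo $n^{\rm th}$ powers are glued there as in (\cite[\S 13]{PS}). The theorems are proved in \S\ref{final}.

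\section{Preliminaries}
\label{prelim}

Until the end of \S\ref{lgp}, $\ell\neq p$ is an odd prime and $n=\ell^r$. Let $E$ be a field containing a fixed primitive $n^{\rm th}$ root of unity $\rho$. We write $H(E)=E^*/E^{*n}$, and $(f,g)\in \Br(E)$ for the class of the symbol algebra of degree $n$. Since $n$ is odd, the symbol is alternating and defines a homomorphism $\Lambda^2H(E)\to \Br(E)[n]$. We have $(f,g)=0$ if and only if $g$ is a norm from the \'etale algebra $E[X]/(X^n-f)$.

We call $f\in H(E)$ a {\it slot} of $\alpha\in \Br(E)$ if $\alpha=(f,g)$ for some $g$. This holds if and only if $E(\sqrt[n]{f})$, or equivalently $E[X]/(X^n-f)$, splits $\alpha$ (cf. \cite[\S 4.7]{GS}).

Let $\Delta$ be a finite group of order coprime to $\ell$ acting on $E$, not necessarily faithfully. Define $\omega:\Delta\to(\Z/n)^*$ by $\gamma(\rho)=\rho^{\omega(\gamma)}$. The action of $\Delta$ on $\Br(E)$ satisfies
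\begin{equation}\label{action}
\gamma(f,g)=\omega(\gamma)^{-1}(\gamma f,\gamma g).
\end{equation}
The map $\av(f)=(\prod_{\gamma\in\Delta}\gamma f)^{1/|\Delta|}$ is a projection of $H(E)$ onto $H(E)^\Delta$. In particular every invariant class has a representative in $E^\Delta$.

Let $\alpha\in \Br(E)$ have index dividing $n$. We say that $(\Delta,\alpha)$ is {\it admissible} in either of the following cases:
\begin{itemize}
\item[(I)] $n=\ell$ and the subgroup generated by $\alpha$ is stable under $\Delta$;
\item[(II)] $\Delta=\{1\}$, or $\Delta=\{1,\tau\}$ has order $2$ and $\tau\alpha=-\alpha$.
\end{itemize}
Each condition is preserved on passing to a subgroup of $\Delta$ and to an extension of $E$ on which this subgroup acts compatibly. By (\ref{action}), $\Delta$ then permutes the slots of $\alpha$.

\begin{lemma}
\label{criterion}
Let $F/F_0$ be a separable quadratic extension with nontrivial automorphism $\tau$, and $\alpha\in \Br(F)$ a class of index $n$ with $\tau\alpha=-\alpha$. Let $F'\supseteq F$ be a Galois extension of $F_0$ of degree coprime to $\ell$ which contains $\rho$. If $\alpha_{F'}$ has a slot invariant under $\Gal(F'/F_0)$, then the division algebra with class $\alpha$ is dihedral over $F_0$.
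\end{lemma}

\begin{proof}
Represent the slot by $f\in F_0^*$. Then $\alpha_{F'}=\chi'\cup(f)$ for some $\chi'\in H^1(F',\Z/n)$. Taking the corestriction to $F$ and dividing by $[F':F]$, we get $\alpha=\chi_1\cup(f)$ with $\chi_1\in H^1(F,\Z/n)$. Applying $\tau$ gives $-\alpha=\tau\chi_1\cup(f)$. Hence $\alpha=\chi\cup(f)$, where $\chi=(\chi_1-\tau\chi_1)/2$.

Let $L/F$ be the cyclic extension given by $\chi$. It splits $\alpha$, so it has degree $n$ and is a maximal subfield. Since $\tau\chi=-\chi$, the extension $L/F_0$ is Galois and every lift of $\tau$ acts on $\Gal(L/F)$ by inversion. Since $n$ is odd, some lift has order $2$. Thus $\Gal(L/F_0)$ is dihedral.
\end{proof}

Let $U$ be a free $\Z/n$-module of finite rank, written additively. A {\it move} on a pair $(x,y)\in U\times U$ replaces $y$ by $y+z$ with $x\wedge z=0$, or replaces $x$ by $x+z$ with $z\wedge y=0$. Moves are reversible and preserve $x\wedge y$.

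\begin{lemma}
\label{moves}
If $x\wedge y=x'\wedge y'$, then $(x,y)$ and $(x',y')$ are connected by a sequence of moves.
\end{lemma}

\begin{proof}
If $x\wedge y=0$, then two moves lead from $(x,y)$ to $(0,0)$. Suppose that $x\wedge y$ has order $q=\ell^{r-s}>1$. The action of $SL_2(\Z/n)$ on pairs is generated by moves. By the Smith normal form we may therefore assume that $(x,y)=(\ell^ae_1,\ell^be_2)$, where $e_1,e_2$ are part of a basis and $a+b=s$. The moves
$$(\ell^ae_1,\ell^be_2)\to(\ell^ae_1,e_1+\ell^be_2)\to(-\ell^se_2,e_1+\ell^be_2)\to(-\ell^se_2,e_1),$$
followed by an element of $SL_2(\Z/n)$, lead to $(e_1,\ell^se_2)$. In the same way we may assume that $(x',y')=(e_1',\ell^se_2')$.

We have $e_1\wedge e_2\equiv e_1'\wedge e_2'$ modulo $q$. Hence $e_1,e_2$ and $e_1',e_2'$ are bases of the same direct summand of $U/qU$, and they differ by an element of $SL_2(\Z/q)$. The substitutions $e_1\mapsto e_1+e_2$ and $e_2\mapsto e_2+e_1$ generate this group, and each changes $(e_1,\ell^se_2)$ by a move. So we may assume that $e_i'\equiv e_i$ modulo $q$. Then $\ell^se_2'=\ell^se_2$ and $(e_1'-e_1)\wedge\ell^se_2=0$, and one more move suffices.
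\end{proof}

\section{Symbols over higher local fields}
\label{higher}

Let $E$ be a complete discretely valued field containing $\rho$, with parameter $\pi$ and residue field $\kappa$ of characteristic not $\ell$. Then $H(E)=H(\kappa)\times\langle\pi\rangle$. Every $\alpha\in \Br(E)[n]$ is uniquely of the form
\begin{equation}\label{witt}
\alpha=\alpha_0+(a,\pi),\qquad \alpha_0\in \Br(\kappa)[n],\quad a\in H(\kappa).
\end{equation}
If $L=\kappa(\sqrt[n]{a})$, then (cf. \cite[Theorem 5.15]{JW})
\begin{equation}\label{index}
\ind(\alpha)=[L:\kappa]\,\ind(\alpha_0\otimes L).
\end{equation}

\begin{lemma}
\label{local}
Let $E$ be an $m$-local field containing $\rho$, and $u$ a generator of the group of roots of unity of $\ell$-power order in $E$. Then

i) $H(E)$ is a free $\Z/n$-module of rank $m+1$, and $u$ is part of a basis;

ii) the map $\Lambda^2H(E)\to \Br(E)[n]$ is an isomorphism;

iii) any finite group of order coprime to $\ell$ acting on $E$ acts trivially on $H(E)/\langle u\rangle$.
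\end{lemma}

\begin{proof}
By Hensel's lemma, $E$ and its successive residue fields have the same roots of unity of $\ell$-power order. If $E$ is finite, then $u$ generates $H(E)$ and $\Br(E)=0$. Assertions i) and ii) follow by induction from (\ref{witt}). An automorphism of a complete discretely valued field preserves the valuation. Hence the successive valuations give a stable filtration of $H(E)/\langle u\rangle$ with trivial action on the quotients. This implies iii).
\end{proof}

By ii), for $n=\ell$ the slots of a nonzero symbol $(f,g)$ over such a field are the nontrivial elements of the plane spanned by $f$ and $g$.

The next lemma gives a slot which behaves like $t$ near $t=\infty$ and like $t^j$ near $t=0$.

\begin{lemma}
\label{fermat}
Let $n=\ell$. Let $k$ be a finite extension of $\F_p$ or of $\Q_p$ containing $\rho$, and $u\in k$ a root of unity. Let $j$ be an integer coprime to $\ell$. Then $t^j(1+t)^{1-j}$ is a slot of $(u,t)$ over the rational function field $k(t)$.
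\end{lemma}

\begin{proof}
Let $Z$ be the smooth projective curve over $k$ given by $y^\ell=t^j(1+t)^{1-j}$. It is totally ramified over $t=0$ and $t=\infty$. Hence $Z$ is geometrically integral and the divisor of $t$ on $Z$ is divisible by $\ell$. Thus $(u,t)$ lies in $\Br(Z)$, and we have to show that it is zero. If $k$ is finite, then $\Br(Z)=0$.

Suppose that $k$ is $p$-adic. Let $z$ be a closed point of $Z$ with $t(z)\neq 0,-1,\infty$, and $v$ the normalized valuation of $k(z)$. If $v(t(z))>0$, then $\ell v(y(z))=jv(t(z))$. If $v(t(z))<0$, then $\ell v(y(z))=v(t(z))$. So $\ell$ divides $v(t(z))$ in every case. Since $u$ is a unit and $\ell\ne p$, we get $(u,t(z))=0$. These points generate $\Pic(Z)$. By Lichtenbaum's duality theorem (\cite{Li}), evaluation embeds $\Br(Z)$ in ${\rm Hom}(\Pic(Z),\Q/\Z)$. Hence $(u,t)=0$ in $\Br(Z)$.
\end{proof}

\section{Invariant slots over complete discretely valued fields}
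\label{dvr}

Let $E$, $\pi$ and $\kappa$ be as at the beginning of \S\ref{higher}, and let $(\Delta,\alpha)$ be admissible over $E$. In this section we give two cases in which $\alpha$ has an invariant slot.

\begin{prop}
\label{ramified}
Suppose that $(\Delta,\alpha)$ is of type {\rm (I)} and $\alpha$ is ramified. Then $\alpha$ has an invariant slot.
\end{prop}

\begin{proof}
Write $\alpha$ as in (\ref{witt}), with $a\neq1$. By (\ref{index}), $\kappa(\sqrt[\ell]{a})$ splits $\alpha_0$. After changing the parameter we therefore have $\alpha=(a,\pi)$. Let $\gamma\in\Delta$ and $\gamma\alpha=i\alpha$, with $i$ coprime to $\ell$. Then $i(a,\pi)=\omega(\gamma)^{-1}(\gamma a,\gamma\pi)$. Comparing residues gives $\gamma a=a^{i\omega(\gamma)}$, and hence $\alpha=(a,\gamma\pi)$. Thus $\alpha=(a,\av(\pi))$ and $\av(\pi)$ is a slot.
\end{proof}

\begin{prop}
\label{global-residue}
Suppose that $(\Delta,\alpha)$ is of type {\rm (II)} and $\kappa$ is a global field of positive characteristic. Then $\alpha$ has an invariant slot.
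\end{prop}

\begin{proof}
Statements about $\tau$ are to be omitted if $\Delta=\{1\}$. By averaging we choose $\pi$ with invariant class in $H(E)$. Write $\alpha$ as in (\ref{witt}). Then $\tau$ acts by $-1$ on both summands. By (\ref{action}), $\tau a=a^{-\omega(\tau)}$ and
\begin{equation}\label{anti}
\tau(a,z)=-(a,\tau z)\quad\text{for all } z\in H(\kappa).
\end{equation}
Let $L=\kappa(\sqrt[n]{a})$ and $d=n/[L:\kappa]$. By Kummer theory, $a=b^d$ for some $b\in\kappa^*$. By (\ref{index}), $L$ splits $d\alpha_0$. Hence $d\alpha_0=(a,w_0)$ for some $w_0\in H(\kappa)$. By (\ref{anti}) we may replace $w_0$ by $\av(w_0)$ and assume that it is invariant.

Let $S$ be a nonempty finite $\Delta$-stable set of places of $\kappa$, outside which $\alpha_0$ is locally trivial and $b$ and a representative of $w_0$ are units. We claim that there is $w\in H(\kappa)^\Delta$ such that
\begin{itemize}
\item[a)] $(a,w)=d\alpha_0$;
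\item[b)] $w$ is not an $\ell^{\rm th}$ power in $\kappa_v$ for $v\in S$;
\item[c)] for $v\notin S$, the valuation $v(w)\in\Z/n$ is zero or a unit.
\end{itemize}

Let $v\in S$, with stabilizer $\Delta_v$. If $\omega$ is trivial on $\Delta_v$, then $\Delta_v$ acts trivially on $H(\kappa_v)$ by (\ref{local}). Otherwise $\omega(\tau)=-1$ and $\tau a=a$. In both cases $a$ lies in $H(\kappa_v)^{\Delta_v}$, which is a nonzero direct summand of $H(\kappa_v)$ by (\ref{local}). So $a$ is a power of some $c_v\in H(\kappa_v)^{\Delta_v}$ which is not an $\ell^{\rm th}$ power. Choose $z_v\in\{1,c_v\}$ such that $w_0z_v$ is not an $\ell^{\rm th}$ power. We do this for one place in each orbit and transport the choice by $\tau$. Then $(a,z_v)=0$ for all $v\in S$, so that $z_v$ is the norm of some $y_v\in (L\otimes\kappa_v)^*$.

Take the quotient of the id\`ele class group of $L$ by the local $n^{\rm th}$ powers over $S$ and the local units elsewhere. This group is finite. By class field theory and Chebotarev's theorem, each of its elements is represented by a set of places of positive Dirichlet density. The places of residue degree one over $\kappa$ have density one. Hence there is $y\in L^*$ which agrees with $y_v$ modulo $n^{\rm th}$ powers for all $v\in S$, and whose divisor outside $S$ is a single place, of residue degree one over $\kappa$ and of multiplicity one.

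Put $w=w_0\av(N_{L/\kappa}(y))$. Then a) follows from (\ref{anti}). The class of $w$ at $v\in S$ is $w_0z_v$, which gives b). Outside $S$ the valuations of $w$ are $0$, $1$ or $1/2$ in $\Z/n$. This proves the claim.

Let $\beta=\alpha_0-(b,w)\in \Br(\kappa)$. By a), $d\beta=0$. Let $v$ be a place at which $\beta$ is nontrivial. Then $v\in S$ or $v(w)\neq0$. By b) and c), $w$ is not an $\ell^{\rm th}$ power in $\kappa_v$. So $\kappa_v(\sqrt[d]{w})$ has degree $d$ over $\kappa_v$ and splits $\beta$. By the Hasse principle for the Brauer group, $\kappa(\sqrt[d]{w})$ splits $\beta$.

The class $f=\pi^dw$ is invariant and $\alpha=(b,f)+\beta$. The field $E(\sqrt[n]{f})$ contains a $d^{\rm th}$ root of $w$, and therefore splits both summands. Thus $f$ is a slot of $\alpha$.
\end{proof}

\section{Approximation of slots over two dimensional complete fields}
\label{twodim}

Let $R$ be a complete regular local ring of dimension $2$ containing $\rho$, with field of fractions $E$ and maximal ideal $(\pi,\delta)$. Suppose that its residue field $k$ is $m$-local for some $m\ge0$. The completions $E_\pi$ and $E_\delta$ of $E$ at the valuations $v_\pi$ and $v_\delta$ are $(m+2)$-local. Let $u\in R$ generate the roots of unity of $\ell$-power order.

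Let $\theta$ be $\pi$ or $\pi\delta$, and let $V\subset H(E)$ be the subgroup generated by $R^*$ and the prime factors of $\theta$. For a prime factor $\wp$ of $\theta$, the map $V\to H(E_\wp)$ identifies $V$ with a direct summand. Hence, by (\ref{local}), $\Lambda^2V$ embeds in $\Br(E_\wp)$, and so in $\Br(E)$. We regard it as a subgroup of both.

The following is well known (cf. \cite{S1}).

\begin{lemma}
\label{monomial}
Let $\alpha\in \Br(E)[n]$ be unramified at all height one primes of $R$ not containing $\theta$. Then $\alpha\in\Lambda^2V$.
\end{lemma}

\begin{proof}
If $\theta=\pi\delta$, the residue of $\alpha$ at $\delta$ is represented by a unit of $R$ times a power of $\pi$. Subtracting an element of $\Lambda^2V$, we may assume that $\alpha$ is ramified at most at $\pi$. The residue maps form a complex (\cite[\S 1]{Ka}), so the residue at $\pi$ has valuation zero modulo $n$ and is represented by a unit of $R$. Subtracting another symbol, we may assume that $\alpha$ is unramified. Then $\alpha\in \Br(R)[n]=\Br(k)[n]$ (\cite{AG}), and we apply (\ref{local}) to $k$.
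\end{proof}

For the rest of this section $\Delta$ acts on $R$ and preserves each height one prime containing $\theta$. We fix $\alpha\in\Lambda^2V$ with $(\Delta,\alpha)$ admissible.

\begin{lemma}
\label{dichotomy}
Suppose that $\alpha$ has an invariant slot over $E_\pi$. Then there is $g\in V^\Delta$ such that one of the following holds:

i) $\alpha=(g,g')$ with $g'\in V^\Delta$;

ii) $n=\ell$, $u\notin V^\Delta$ and $\alpha$ is a nonzero multiple of $(u,g)$.
\end{lemma}

\begin{proof}
Since $|\Delta|$ is coprime to $\ell$, there is a $\Delta$-equivariant projection $H(E_\pi)\to V$. Applying it to a presentation of $\alpha$ in $\Lambda^2H(E_\pi)$, we get $\alpha=g\wedge h$ with $g\in V^\Delta$ and $h\in V$. By (\ref{local}), $\Delta$ acts trivially on $V/\langle u\rangle$. It acts on $\langle u\rangle$ by $\omega$. If $\omega=1$, then $V=V^\Delta$ and i) holds.

Suppose that $\omega\ne1$. Then $V=\langle u\rangle\times V^\Delta$. Write $h=u^ig'$ with $g'\in V^\Delta$, so that $\alpha=i(g,u)+(g,g')$. By (\ref{action}), $\Delta$ acts trivially on the first term and by $\omega^{-1}$ on the second. In type (I), $\alpha$ is an eigenvector, so one of the terms vanishes. In type (II), $\tau\alpha=-\alpha$, so the first term vanishes.
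\end{proof}

\begin{prop}
\label{approx}
Let $\Sigma$ be a set of prime factors of $\theta$ containing $\pi$. For each $\wp\in\Sigma$, let $f_\wp\in H(E_\wp)$ be an invariant slot of $\alpha$ over $E_\wp$. Then $\alpha$ has an invariant slot $f\in H(E)$ whose image in $H(E_\wp)$ is $f_\wp$ for all $\wp\in\Sigma$.
\end{prop}

\begin{proof}
Suppose first that (\ref{dichotomy}) i) holds. Call a pair $x,y\in H(E)^\Delta$ with $\alpha=(x,y)$ a {\it presentation}. Thus $g,g'$ is a presentation. Let $\wp\in\Sigma$ and $U=H(E_\wp)^\Delta$. This is a free $\Z/n$-module and $\alpha\in\Lambda^2U$. Write $\alpha=f_\wp\wedge h_\wp$ in $\Lambda^2H(E_\wp)$. Applying the projection $\av$, we may take $h_\wp\in U$. By (\ref{moves}), the image of any presentation in $U\times U$ is connected to the pair $f_\wp,h_\wp$ by moves. It is enough to realize each move by a change of presentation which does not alter the image at the other prime of $\Sigma$, if there is one.

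Let $x,y$ be a presentation and $z\in U$ with $x\wedge z=0$. Then $z$ is a norm from $E_\wp[X]/(X^n-x)$. By weak approximation in $E[X]/(X^n-x)$, there is a norm $z'$ from this algebra with class $z$ at $\wp$ and trivial class at the other prime. We have $(x,z')=0$ over $E$. Since $x$ is invariant, $(x,\gamma z')=0$ for all $\gamma\in\Delta$. Hence $x,\,y\av(z')$ is a presentation, and it has the required images. Moves on the first entry are treated in the same way.

Suppose now that (\ref{dichotomy}) ii) holds. The slots of $\alpha$ over $E_\wp$ are the nontrivial elements of $\langle u,g\rangle$, and the invariant ones are the nontrivial powers of $g$. Replacing $g$ by a power, we assume that $f_\pi=g$. If $\Sigma=\{\pi\}$, we take $f=g$. Otherwise $f_\delta=g^j$ with $j$ coprime to $\ell$. Represent $g$ by an element of $E^\Delta$ and put
$$t=g\prod_{\gamma\in\Delta}\gamma(\delta/\pi)^{\ell N},\qquad f=t^j(1+t)^{1-j},$$
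where $N$ is so large that $v_\pi(t)<0<v_\delta(t)$. Then $f\in E^\Delta$. Since $1+t^{-1}$ is an $\ell^{\rm th}$ power in $E_\pi$, the class of $f$ in $H(E_\pi)$ is $g$. Since $1+t$ is an $\ell^{\rm th}$ power in $E_\delta$, its class in $H(E_\delta)$ is $g^j$.

It remains to see that $f$ is a slot of $(u,g)=(u,t)$. The ring $R$ contains a copy $O$ of $\F_p$ or $\Z_p$. This follows from completeness if $k$ has characteristic $p$; otherwise we first pass to successive coefficient fields. Let $k_0$ be the field of fractions of $O$. If $t$ were algebraic over $k_0$, then $t$ or $t^{-1}$ would be integral over $O$ and hence lie in $R$. This is excluded by the choice of $N$. So $k_0(u)(t)\subset E$ is a rational function field over $k_0(u)$, and (\ref{fermat}) applies.
\end{proof}

\section{Local global principle for invariant slots}
\label{lgp}

Let $K$ be an $m$-local field with $m\geq 1$ and $T$ its valuation ring. Let $F$ be the function field of a curve over $K$. A discrete valuation of $F$ is {\it vertical} if it is given by an irreducible component of the special fibre of a regular projective model of $F$ over $T$. Its residue field is the function field of a curve over the residue field of $K$.

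Let $\XX$ be such a model, whose reduced special fibre $X$ has regular components with normal crossings. For $x\in X$, let $F_x$ be the field of fractions of the completed local ring of $\XX$ at $x$. Let $\PP$ be a finite set of closed points of $X$ which contains the singular points and meets every component. Let $\UU$ be the set of components of $X\setminus\PP$. For $U\in\UU$, let $F_U$ be the field of fractions of the completion, at the maximal ideal of $T$, of the ring of functions regular along $U$. A point $P\in\PP$ in the closure of $U$ determines a {\it branch} $\wp$. This is a discrete valuation of $F_P$, with completion $F_\wp$. If $\eta$ is the generic point of $U$, then $F_U\subset F_\eta\subset F_\wp$.

We use the following results of Harbater, Hartmann and Krashen.
\begin{itemize}
\item[(P1)] Elements $f_\xi\in F_\xi$, $\xi\in\PP\cup\UU$, which agree on all branches come from an element of $F$. Given $b_\wp\in F_\wp^*$ for all branches, there are $b_\xi\in F_\xi^*$ with $b_\wp=b_P^{-1}b_U$ whenever $\wp$ is the branch at $P$ along $U$ (\cite[\S 3]{HHK2}).
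\item[(P2)] If a smooth $F$-variety has a point over $F_\eta$, with $\eta$ a generic point of $X$, then it has a point over $F_U$ for some affine open neighbourhood $U$ of $\eta$ in $X$ meeting no other component (\cite[Proposition 5.8]{HHK2}).
\item[(P3)] Let $G$ be a connected linear algebraic group which is rational over $F$. Suppose that $G$ acts on an $F$-variety $Z$, with $G(M)$ transitive on $Z(M)$ for all fields $M\supseteq F$. If $Z(F_\xi)\neq\emptyset$ for all $\xi\in\PP\cup\UU$, then $Z(F)\neq\emptyset$ (\cite[Theorem 3.7]{HHK1}, \cite[\S 3]{HHK2}).
\end{itemize}

\begin{theorem}
\label{patching}
Let $K$ and $F$ be as above, with $\rho\in F$. Let $(\Delta,\alpha)$ be admissible over $F$, with $\Delta$ acting by $K$-automorphisms. Suppose that for every vertical valuation $v$ of $F$, the class $\alpha_{F_v}$ has a slot invariant under the stabilizer of $v$ in $\Delta$. Then $\alpha$ has a $\Delta$-invariant slot.
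\end{theorem}

\begin{proof}
Normalize in $F$ a projective model of $F^\Delta$, and resolve its singularities by repeatedly blowing up the singular locus and normalizing (\cite{Lip}). This gives a regular projective model $\XX$ on which $\Delta$ acts. The union $\DD$ of the special fibre $X$ and the ramification locus of $\alpha$ is stable under $\Delta$. After blowing up orbits of closed points, $\DD$ has regular components with normal crossings. We then blow up all crossing points once more. Now the stabilizer $\Delta_P$ of any closed point $P$ preserves each component of $\DD$ through $P$.

Let $A$ be a central simple algebra with class $\alpha$. For $h\in F^*$, let $Z_h$ be the Weil restriction of the Severi-Brauer variety of $A$ from $F[Y]/(Y^n-h)$ to $F$. Then $Z_h$ has a point over a field $M\supseteq F$ if and only if $h$ is a slot of $\alpha_M$. The Weil restriction of $GL_1(A)$ is connected and rational, and acts on $Z_h$ as required in (P3).

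For each generic point $\eta$ of $X$ choose a slot $f_\eta\in H(F_\eta)$, so that the family $(f_\eta)$ is $\Delta$-invariant. This is possible by hypothesis: we choose one slot for each orbit and transport it. By weak approximation and averaging, there is $h\in F^*$ whose class in $H(F)$ is invariant and maps to $f_\eta$ for all $\eta$. Apply (P2) to $Z_h$. We obtain a finite set $\PP$ as above such that $h$ is a slot of $\alpha$ over $F_U$ for all $U\in\UU$. Enlarging $\PP$, we assume that it is $\Delta$-stable.

Let $P\in\PP$. The residue field at $P$ is $(m-1)$-local. By (\ref{monomial}), the completed local ring at $P$, a local equation $\theta$ of $\DD$ and the pair $(\Delta_P,\alpha_{F_P})$ satisfy the assumptions of \S\ref{twodim}. On each branch at $P$, the class of $h$ is a $\Delta_P$-invariant slot. By (\ref{approx}), there is a $\Delta_P$-invariant slot $f_P\in H(F_P)$ which agrees with $h$ on these branches. We again make the choice for one point in each orbit and transport it. Put $f_U=h$ for $U\in\UU$. The family of classes $(f_\xi)_{\xi\in\PP\cup\UU}$ is then $\Delta$-invariant.

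Choose representatives $f_P\in F_P^*$. For the branch $\wp$ at $P$ along $U$, write $f_P=hb_\wp^n$ with $b_\wp\in F_\wp^*$. Let $b_\xi$ be as in (P1). Then $f_Pb_P^n=hb_U^n$ in $F_\wp$. Hence there is $f\in F^*$ whose class in $H(F_\xi)$ is $f_\xi$ for all $\xi$. Since the family is invariant, $\av(f)$ has the same property, and we may assume that the class of $f$ is invariant. The variety $Z_f$ has a point over every $F_\xi$. By (P3) it has a point over $F$, so $f$ is a slot of $\alpha$.
\end{proof}

\begin{theorem}
\label{equivariant}
Let $K$ be an $m$-local field and $F$ the function field of a curve over $K$, with $\rho\in F$. Let $(\Delta,\alpha)$ be admissible over $F$, with $\Delta$ acting by $K$-automorphisms. Suppose that $(\Delta,\alpha)$ is of type {\rm (I)} and $m\geq0$, or of type {\rm (II)} and $m=1$. Then $\alpha=(f,g)$ for some $f\in F^\Delta$ and $g\in F$.
\end{theorem}

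\begin{proof}
In type (II) the residue fields of the vertical valuations are global fields, and the result follows from (\ref{global-residue}) and (\ref{patching}).

In type (I) we use induction on $m$. Suppose that $m=0$. The set $S$ of places of $F$ at which $\alpha$ is nontrivial is finite and $\Delta$-stable. Let $h\in F^*$ have valuation $1$ at every place in $S$. Then $f=\av(h)$ has valuation $1$ modulo $\ell$ at these places. Hence $F(\sqrt[\ell]{f})$ splits $\alpha$ everywhere locally, and so splits $\alpha$.

Suppose that $m\geq1$. Let $v$ be a vertical valuation of $F$. If $\alpha$ is ramified at $v$, then $\alpha_{F_v}$ has a slot invariant under the stabilizer of $v$ by (\ref{ramified}). Otherwise $\alpha_{F_v}$ comes from a class $\alpha_0$ of index dividing $\ell$ over the residue field at $v$. This is the function field of a curve over an $(m-1)$-local field. By induction $\alpha_0$ has a slot invariant under the stabilizer, and hence so does $\alpha_{F_v}$. Now apply (\ref{patching}).
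\end{proof}

For $\Delta=\{1\}$, type (I) recovers Saltman's theorem over fields containing $\rho$. Type (II) shows that over the function field of a $p$-adic curve containing $\rho$, every division algebra of degree $n$ is cyclic.

\section{Dihedral maximal subfields}
\label{final}

In this section $F_0$ is the function field of a curve over $K$, and $F/F_0$ is a separable quadratic extension with nontrivial automorphism $\tau$. A central simple algebra over $F$ has an $F/F_0$-involution if and only if its corestriction to $F_0$ is split (\cite[Theorem 3.1]{KMRT}). For a class $\alpha$ of odd order, this is equivalent to $\tau\alpha=-\alpha$.

\begin{theorem}
\label{main-prime}
Let $K$ be an $m$-local field and $D$ a central division algebra over $F$ of prime degree $\ell\neq p$ with an $F/F_0$-involution. Then $D$ is dihedral over $F_0$.
\end{theorem}

\begin{proof}
If $\ell=2$, then $D=D_0\otimes F$ for a quaternion algebra $D_0$ over $F_0$ (\cite[Proposition 2.22]{KMRT}). A separable maximal subfield of $D_0$ generates with $F$ a biquadratic extension of $F_0$, as required.

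Suppose that $\ell$ is odd, and let $\alpha$ be the class of $D$. Let $F'=F(\mu_\ell)$ and $\Delta=\Gal(F'/F_0)$. The order of $\Delta$ divides $2(\ell-1)$, and $\gamma\alpha_{F'}=\pm\alpha_{F'}$ for all $\gamma\in\Delta$. Thus $(\Delta,\alpha_{F'})$ is of type (I). The result follows from (\ref{equivariant}) and (\ref{criterion}).
\end{proof}

\begin{theorem}
\label{main-odd}
Let $K$ be a nonarchimedean local field and $n$ an odd integer coprime to $p$. Suppose that $F$ contains a primitive $n^{\rm th}$ root of unity. Then every central division algebra $D$ over $F$ of degree $n$ with an $F/F_0$-involution is dihedral over $F_0$.
\end{theorem}

\begin{proof}
Write $D=\bigotimes_\ell D_\ell$ with $D_\ell$ of degree a power of $\ell$. The pair formed by $\{1,\tau\}$ and the class of $D_\ell$ is of type (II). By (\ref{equivariant}) and (\ref{criterion}), $D_\ell$ has a maximal subfield $L_\ell$ which is cyclic over $F$ and dihedral over $F_0$. The maximal subfield $\bigotimes_\ell L_\ell$ of $D$ has the same properties.
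\end{proof}

\begin{cor}
\label{generation}
Let $K$ be an $m$-local field and $\ell\ne p$ an odd prime. Every $\alpha\in \Br(F)[\ell]$ with $\cores_{F/F_0}(\alpha)=0$ is a sum of classes of division algebras of degree $\ell$ which have $F/F_0$-involutions and are dihedral over $F_0$.
\end{cor}

\begin{proof}
We use Merkurjev's decomposition into eigenspaces (\cite{M}). Let $F'$ and $\Delta$ be as in the proof of (\ref{main-prime}), and let $\varepsilon:\Delta\to\{\pm1\}$ be the character of $F/F_0$. Since $\Delta$ is abelian of exponent dividing $\ell-1$, the group $F'^*/F'^{*\ell}$ is a direct sum of eigenspaces. By the theorem of Merkurjev and Suslin (\cite{MS}), $\alpha_{F'}$ is a sum of symbols of degree $\ell$, and we may take their entries to be eigenvectors. By (\ref{action}) these symbols are eigenvectors as well. Projecting to the $\varepsilon$-eigenspace, we get $\alpha_{F'}=\sum\beta_i$, where each $\beta_i$ is a nonzero symbol in this eigenspace.

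Since $[F':F]$ is coprime to $\ell$, restriction identifies $\Br(F)[\ell]$ with the invariants of $\Gal(F'/F)$ in $\Br(F')[\ell]$ and preserves the index. Hence $\alpha=\sum\alpha_i$, with $\alpha_i$ of index $\ell$ and $\tau\alpha_i=-\alpha_i$. Now apply (\ref{main-prime}).
\end{proof}

Two examples show that the hypotheses of (\ref{main-odd}) are needed. The first uses an obstruction of the kind introduced by Brussel (\cite{B}).

\begin{remark}
\label{ex1}
Let $F_0=\Q_5(t)$ and $F=F_0(\sqrt{1+5t})$. The Gauss valuation of $F_0$ has two extensions $w_1,w_2$ to $F$. Let $E$ be the completion at $w_1$; its residue field is $\kappa=\F_5(t)$. By the Grunwald-Wang theorem there is $\chi\in H^1(\kappa,\Z/3)$ which is ramified at a place $v_0$ of degree $2$ and split at two other places. Let $\alpha_0\in \Br(\kappa)$ have invariants $\pm1/3$ at these two places and $0$ elsewhere. By the index formula (\cite[Theorem 5.15]{JW}), the class $\alpha_0+\chi\cup(5)$ has index $9$ over $E$.

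This class is not split by a cyclic extension of degree $9$. Indeed, such an extension is unramified, because $\mu_3\not\subset\kappa$. To split the class, its residue field must contain the field of $\chi$. It is then totally ramified at $v_0$, which is impossible since $\mu_9\not\subset\F_{25}$.

The class is a sum of two cyclic classes of degree $3$. By approximation it is the image at $w_1$ of some $\beta\in \Br(F)[3]$ which is trivial at $w_2$. The index of $\beta-\tau\beta$ divides $9$ (\cite{S1}). Hence $\beta-\tau\beta$ is the class of a division algebra of degree $9$ with an $F/F_0$-involution which is not cyclic.
\end{remark}

\begin{remark}
\label{ex2}
Let $\ell\neq p$ be an odd prime and $n=\ell^2$. Let $K_1$ be a $p$-adic field containing $\mu_n$, with parameter $\pi$, and let $u$ be as in (\ref{local}). Put $K=K_1((x))$, $F_0=K(t)$ and $F=F_0(\sqrt{1+t})$. The place $t=0$ splits in $F$. So there are $g_1,g_2\in F^*$ of norm one whose classes in $H(K((t)))$, at one of the two places above it, are $u$ and $x$. Let $D$ be the tensor product of the symbol algebras of degree $\ell$ with entries $g_1,\pi$ and $g_2,t$. Then $D$ has an $F/F_0$-involution. Its class over $K((t))$ is $\ell(u\wedge\pi+x\wedge t)$, which has index $\ell^2$ by (\ref{index}) and is not of the form $f\wedge g$. By (\ref{local}), $D$ is a division algebra which is not cyclic.
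\end{remark}

\end{document}
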